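\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}

\title[Spectral representation on a star-shaped network]{Multiple tunnel
effect on a star-shaped network: a short proof of the spectral
representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ali Mehmeti, Haller-Dintelmann and R\'egnier found an explicit spectral
representation for the spatial part of the Klein-Gordon equation on $n$
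half-lines joined at a node, each with its own speed and constant
potential. We give a short, self-contained proof of their theorem,
including surjectivity, the inversion formula and the uniqueness of the
weights.

The proof compares their transformation with the Fourier sine transform. By
a single algebraic identity, valid on all branches and in all frequency
bands, the two Plancherel integrands differ by the imaginary part of a
function whose integral vanishes by Cauchy's theorem. No resolvent kernel,
limiting absorption principle, Stone formula or linear system is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A wave that reaches the node of a network can travel on only along those
branches whose potential lies below its energy. On the others it decays
exponentially. To study this multiple tunnel effect one needs an expansion
in generalized eigenfunctions that respects the coupling at the node.

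The model consists of $n\ge2$ half-lines $N_1,\dots,N_n$ with a common
origin, constants $c_k>0$ and $0\le a_1\le\dots\le a_n$, and the equations
\[
  \partial_t^2u_k-c_k\partial_x^2u_k+a_ku_k=0\quad\text{on }N_k,
  \qquad k=1,\dots,n,
\]
with Kirchhoff conditions at the origin. In abstract form this is
$\ddot u+Au=0$, with the operator $A$ of Section~\ref{sec:data}.

After treating the case without tunnel effect in \cite{AHR08}, Ali Mehmeti,
Haller-Dintelmann and R\'egnier constructed in \cite{AHR} generalized
eigenfunctions $F^1_\lambda,\dots,F^n_\lambda$ and explicit weights
$q_1,\dots,q_n$ for which
\[
  (Vf)_k(\lambda)=\int_Nf(x)\overline{F^k_\lambda(x)}\,dx
\]
is a unitary map onto $\prod_kL^2((a_k,\infty),q_k\,d\lambda)$ that
diagonalizes $A$. See \cite{AHR09} for an earlier version and \cite{AHR11}
for an application to time decay. Theirs is the only proof of the full
statement known to us. It computes the kernel of the resolvent, establishes
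a limiting absorption principle and applies Stone's formula. The weights are
then extracted from a linear system of size $(3n^2+1)\times n^2$, set up by
distinguishing cases according to the branches and the frequency band.

The present paper replaces all of these steps by a comparison with the sine
transform. In Section~\ref{sec:eig} we split $F^k_\lambda$ into an
exponential that does not depend on $k$ and a sine that lives on $N_k$. The
sum $\sum_kq_kF^k_\lambda(x)\overline{F^k_\lambda(y)}$ can then be evaluated
in a few lines. In Section~\ref{sec:pla} this identity and Cauchy's theorem
show that $V$ is isometric.

In Section~\ref{sec:rep} an integration by parts gives both the surjectivity
of $V$ and the diagonalization of $A$. The self-adjointness of $A$ comes out
as a consequence. Section~\ref{sec:inv} reads off the inverse of $V$ and the
resolution of the identity. Altogether we recover Theorems~5.3, 7.5, 7.9
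and~7.10 of \cite{AHR}, with a correction of the constant in the weights
(Remark~\ref{rem:pi}). Apart from textbook real and functional analysis we
use only Plancherel's theorem, Cauchy's theorem and the Weierstrass
approximation theorem.

We end with the origins of the ideas. The eigenfunctions, the weights and
the theorem are due to \cite{AHR}. So is the plan of proving surjectivity by
first showing $\sum_kq_kG_k=0$ and then using the sine transform. There the
first step rests on localization in frequency by the functional calculus,
whereas we test against one explicit family of exponentials.

Checking a completeness relation by contour integration is a classical
method, see Newton \cite{New}. It has been used by Ohya
\cite[Appendix~A]{Ohya} for star graphs without potential on the branches,
and by Ochiai and Nakazato \cite{ON} for the Dirac operator with a potential
step. The latter paper also lists earlier proofs for the Schr\"odinger step
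on the line. Its calculation is divided according to the positions of the
two points and the range of the energy. Lemma~\ref{lem:kernel} makes such
divisions unnecessary in our problem, for every $n$.

It is also standard to regard the Kirchhoff operator as a perturbation of
the decoupled Dirichlet operator, governed by a sum of Weyl functions (our
$w$), see Simonov and Woracek \cite{SW}. In that language the right-hand
side of \eqref{eq:kernel} is the imaginary part of Krein's resolvent formula
on the real axis, and \eqref{eq:Ve} corresponds to a known formula for rank
one perturbations, see Liaw and Treil \cite[Section~2]{LT}. No result of the
papers mentioned above is used in our proofs.

\section{Data and functional analytic setting}\label{sec:data}

\paragraph{\bf The network}
Each branch $N_k$ is a copy of $(0,\infty)$, and $N$ is obtained by gluing
the closed branches at $0$. We write $f_k$ for the restriction of a function
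$f$ to $N_k$, and $\int_N=\sum_k\int_{N_k}$. Let $H=\prod_kL^2(N_k)$, with
complex scalars and $(f,g)_H=\int_Nf\bar g$. The subspace
$\D=\prod_kC_c^\infty(N_k)$ is dense in $H$.

\medskip
\paragraph{\bf Conditions at the node}
For $u$ of class $C^1$ on every closed branch put
$J(u)=\sum_kc_ku_k'(0)$. The Kirchhoff conditions are
\[
  (T_0)\quad u_1(0)=\dots=u_n(0),\qquad\qquad(T_1)\quad J(u)=0.
\]

\paragraph{\bf The operator}
Let $\tau u=(-c_ku_k''+a_ku_k)_{k=1,\dots,n}$ and
\[
  W=\Bigl\{u\in\prod_{k=1}^nH^2(N_k):u\text{ satisfies }(T_0)\Bigr\}.
\]
Then $A$ is the restriction of $\tau$ to $D(A)=\{u\in W:J(u)=0\}$.

\section{An identity for the generalized eigenfunctions}\label{sec:eig}

\noindent
From now on $z$ is a complex number with $\Im z\le0$, and $\lambda$ is a
real number different from $a_1,\dots,a_n$.

\begin{defi}\label{def:eig}
Let $\xi_k(z)$ be the square root of $(z-a_k)/c_k$ in the quadrant
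$\{\Re\xi\ge0,\ \Im\xi\le0\}$. Put
\begin{gather*}
  w(z)=-i\sum_{k=1}^nc_k\xi_k(z),\qquad
  e_z(x)=e^{-i\xi_k(z)x}\quad(x\in\overline{N_k}),\\
  \varphi^k_\lambda(x)=\mathbf 1_{N_k}(x)\,
     \frac{\sin(\xi_k(\lambda)x)}{c_k\xi_k(\lambda)},\qquad
  \rho_k(\lambda)=c_k\Re\xi_k(\lambda).
\end{gather*}
The \emph{generalized eigenfunctions} and the \emph{weights} are
\[
  F^k_\lambda=e_\lambda-w(\lambda)\varphi^k_\lambda,\qquad
  q_k(\lambda)=\frac{\rho_k(\lambda)}{\pi|w(\lambda)|^2}.
\]
\end{defi}

Each $\xi_k$ is continuous for $\Im z\le0$ and holomorphic for $\Im z<0$.
Numbers in one quadrant do not cancel when added, so
\begin{equation}\label{eq:w}
  |w(z)|\ge c_k|\xi_k(z)|=\sqrt{c_k|z-a_k|}\quad\text{for all }k,
  \qquad\text{and}\qquad|e_z(x)|\le1.
\end{equation}
The function $\varphi^k_\lambda$ is real. For $\lambda<a_k$ the number
$\xi_k$ is imaginary and $\rho_k=q_k=0$. For $\lambda>a_k$ we have
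$\rho_k=c_k\xi_k>0$, and \eqref{eq:w} gives
\begin{equation}\label{eq:F}
  \sup_N|F^k_\lambda|\le1+\frac{|w|}{\rho_k}\le\frac{2|w|}{\rho_k}.
\end{equation}

\begin{rem}\label{rem:eig}
Both $e_\lambda$ and $\varphi^k_\lambda$ solve $\tau u=\lambda u$ and
satisfy $(T_0)$, with
\[
  e_\lambda(0)=1,\quad J(e_\lambda)=w(\lambda),\qquad
  \varphi^k_\lambda(0)=0,\quad J(\varphi^k_\lambda)=1.
\]
Hence $\tau F^k_\lambda=\lambda F^k_\lambda$, $F^k_\lambda(0)=1$ and
$J(F^k_\lambda)=0$. Written out, $F^k_\lambda$ is $e^{-i\xi_jx}$ on $N_j$
for $j\ne k$, and $\cos(\xi_kx)-is_k\sin(\xi_kx)$ on $N_k$, where
$s_k=-\sum_{l\ne k}c_l\xi_l/(c_k\xi_k)$. So it is the function
$F^{-,k}_\lambda$ of \cite{AHR}.
\end{rem}

The next lemma is the key to the paper.

\begin{lem}\label{lem:kernel}
For all $x,y\in N$,
\begin{equation}\label{eq:kernel}
  \pi\sum_{k=1}^nq_k(\lambda)F^k_\lambda(x)\overline{F^k_\lambda(y)}
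  =\sum_{k=1}^n\rho_k(\lambda)\varphi^k_\lambda(x)\varphi^k_\lambda(y)
   +\Im\frac{e_\lambda(x)e_\lambda(y)}{w(\lambda)}.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
  \Im w=-\sum_k\rho_k,\qquad\Im e_\lambda=-\sum_k\rho_k\varphi^k_\lambda.
\]
Indeed, on $N_k$ both sides of the second formula equal $-\sin(\xi_kx)$ if
$\xi_k$ is real, and $0$ if $\xi_k$ is imaginary. Put $\alpha=e_\lambda(x)$,
$\beta=1/w$ and $\gamma=e_\lambda(y)$, so that
$\Im\beta=|\beta|^2\sum_k\rho_k$. The left-hand side of \eqref{eq:kernel} is
\begin{multline*}
  \sum_k\rho_k\bigl(\alpha\beta-\varphi^k_\lambda(x)\bigr)
     \bigl(\bar\beta\bar\gamma-\varphi^k_\lambda(y)\bigr)\\
  =\sum_k\rho_k\varphi^k_\lambda(x)\varphi^k_\lambda(y)
   +\alpha\beta\Im\gamma+\alpha\bar\gamma\Im\beta
   +\bar\beta\bar\gamma\Im\alpha.
\end{multline*}
The last three terms add up to $\Im(\alpha\beta\gamma)$, because
\[
  \alpha\beta(\gamma-\bar\gamma)+\alpha\bar\gamma(\beta-\bar\beta)
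  +\bar\beta\bar\gamma(\alpha-\bar\alpha)
  =\alpha\beta\gamma-\bar\alpha\bar\beta\bar\gamma.\qedhere
\]
\end{proof}

\section{A Plancherel-type theorem}\label{sec:pla}

\begin{defi}\label{def:V}
Let
\[
  L^2_q=\prod_{k=1}^nL^2\bigl((a_k,\infty),q_k\,d\lambda\bigr),\qquad
  L^2_\rho=\prod_{k=1}^nL^2\bigl((a_k,\infty),
     \tfrac1\pi\rho_k\,d\lambda\bigr),
\]
with scalar products $(\cdot,\cdot)_q$ and $(\cdot,\cdot)_\rho$. For
$f\in L^1(N)$ and $\lambda>a_k$ put
\begin{equation}\label{eq:V}
  (Vf)_k(\lambda)=\int_Nf\,\overline{F^k_\lambda},\qquad
  (Sf)_k(\lambda)=\int_Nf\,\varphi^k_\lambda.
\end{equation}
The $k$-th component of any such vector is taken to be $0$ for
$\lambda<a_k$.
\end{defi}

By Plancherel's theorem for odd functions, the sine transform
$h\mapsto\sqrt{2/\pi}\int_0^\infty h(x)\sin(\xi x)\,dx$ extends to a unitary
operator on $L^2(0,\infty)$. Substituting $\lambda=a_k+c_k\xi^2$, so that
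$d\lambda=2\rho_k\,d\xi$, we can restate this as follows:
\begin{equation}\label{eq:S}
  S:\D\to L^2_\rho\ \text{ is isometric and has dense range.}
\end{equation}

\begin{theo}\label{thm:iso}
The map $V$ extends from $\D$ to an isometry $V:H\to L^2_q$. The extension
is given by \eqref{eq:V} for all $f\in H\cap L^1(N)$.
\end{theo}

\begin{proof}
By sesquilinearity it suffices to prove $(Vf,Vg)_q=(f,g)_H$ for real
$f,g\in\D$. Put
\[
  \Phi(z)=\frac1{w(z)}\int_Nfe_z\int_Nge_z.
\]
Multiplying \eqref{eq:kernel} by $g(x)f(y)/\pi$ and integrating over
$N\times N$ gives
\begin{equation}\label{eq:int}
  \sum_kq_k(Vf)_k\overline{(Vg)_k}
  =\frac1\pi\sum_k\rho_k(Sf)_k(Sg)_k+\frac1\pi\Im\Phi
  \qquad\text{a.e.\ on }\R.
\end{equation}
By \eqref{eq:S} the first term on the right has integral $(f,g)_H$. We show
that $\Phi$ is integrable on $\R$ with integral $0$.

The function $\Phi$ is holomorphic for $\Im z<0$ and continuous for
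$\Im z\le0$, $z\ne a_1$. One integration by parts gives
\[
  \Bigl|\int_Nfe_z\Bigr|
  \le\sum_k\min\Bigl\{\|f_k\|_{L^1},\frac{\|f_k'\|_{L^1}}{|\xi_k(z)|}\Bigr\}
  \le C(1+|z|)^{-1/2},
\]
and likewise for $g$. With \eqref{eq:w} we get
$|\Phi(z)|\le C(1+|z|)^{-1}|z-a_1|^{-1/2}$, so $\Phi\in L^1(\R)$. Apply
Cauchy's theorem to the lower half of the annulus $\eps<|z-a_1|<R$. The two
semicircles contribute $O(\eps^{1/2})$ and $O(R^{-1/2})$. Hence
$\int_\R\Phi=0$. Integrating \eqref{eq:int}, first with $g=f$ and then in
general, we find $Vf\in L^2_q$ and $(Vf,Vg)_q=(f,g)_H$.

Finally, approximate $f\in H\cap L^1(N)$ by elements of $\D$ in both norms.
Their transforms converge to $Vf$ in $L^2_q$, and by \eqref{eq:F} they
converge pointwise to the integral in \eqref{eq:V}.
\end{proof}

\begin{rem}\label{rem:pi}
In the arXiv version of \cite{AHR} the weights are printed without the
factor $1/\pi$. The factor occurs in the proof of Proposition~4.5 there, but
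is lost in the statement. It is needed. For $n=2$, $c_k=1$ and $a_k=0$, the
$F^k_\lambda$ are the plane waves $e^{\pm i\sqrt\lambda x}$ on the line, and
without it one would get $(Vf,Vf)_q=\pi(f,f)_H$.
\end{rem}

\section{The spectral representation}\label{sec:rep}

\noindent
We first record how $V$ acts on $\tau u$ when $(T_1)$ is not imposed.

\begin{lem}[Green's formula]\label{lem:green}
For $u\in W$, every $k$ and almost all $\lambda>a_k$,
\[
  (V\tau u)_k(\lambda)=\lambda(Vu)_k(\lambda)+J(u).
\]
\end{lem}

\begin{proof}
If $u$ has compact support, integrate by parts twice on each branch. By
Remark~\ref{rem:eig},
\[
  \int_N(\tau u-\lambda u)\overline{F^k_\lambda}
  =J(u)\overline{F^k_\lambda(0)}-u(0)\overline{J(F^k_\lambda)}=J(u).
\]
In general apply this to $u^m(x)=\chi(x/m)u(x)$, where
$\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $J(u^m)=J(u)$, while
$u^m\to u$ and $\tau u^m\to\tau u$ in $H$. By Theorem~\ref{thm:iso} the
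transforms converge almost everywhere along a subsequence.
\end{proof}

For real $z<0$ the function $e_z$ decays exponentially on every branch.
Thus $e_z\in W$, $\tau e_z=ze_z$ and $J(e_z)=w(z)<0$, and the lemma yields
\begin{equation}\label{eq:Ve}
  (Ve_z)_k(\lambda)=\frac{w(z)}{z-\lambda},\qquad k=1,\dots,n.
\end{equation}
Let $M$ be multiplication by $\lambda$ in $L^2_q$, on its maximal domain.

\begin{theo}\label{thm:main}
The map $V:H\to L^2_q$ is unitary, and $VAV^{-1}=M$.
\end{theo}

\begin{proof}
\emph{Surjectivity.} The range of the isometry $V$ is closed. Let
$G\in L^2_q$ be orthogonal to it, and put $g=\sum_kq_kG_k$. By
\eqref{eq:Ve}, the relation $(G,Ve_z)_q=0$ says
\[
  \int_0^\infty\frac{g(\lambda)}{\lambda-z}\,d\lambda=0\qquad(z<0),
\]
with absolute convergence. Differentiating at $z=-1$, we see that the
integrable function $g(\lambda)/(1+\lambda)$ annihilates all polynomials in
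$1/(1+\lambda)$. By the Weierstrass theorem it annihilates
$C_c(0,\infty)$. Hence $g=0$ almost everywhere.

Now let $f\in\D$. For $\lambda>a_k$ we have
$\overline{(Vf)_k}=\int_N\bar fe_\lambda-w\overline{(Sf)_k}$. The first term
does not depend on $k$, so it drops out of
$\sum_kq_kG_k\overline{(Vf)_k}$ because $g=0$. Since
$q_kw=\rho_k/(\pi\bar w)$, what remains is
\[
  0=(G,Vf)_q=-(G/\bar w,Sf)_\rho.
\]
Here $G/\bar w\in L^2_\rho$, so \eqref{eq:S} gives $G=0$.

\emph{Diagonalization.} Lemma~\ref{lem:green} shows that $M$ extends
$VAV^{-1}$. The operator $M+1$ is injective, and a surjective operator has
no proper injective extension. So it suffices to show that $A+1$ is onto.
Given $f\in H$, extend $f_k$ to an odd function on $\R$ and divide its
Fourier transform by $c_k\xi^2+a_k+1$. This produces $v\in W$ with $v(0)=0$
and $(\tau+1)v=f$. Then
\[
  u=v-\frac{J(v)}{w(-1)}\,e_{-1}
\]
lies in $D(A)$ and satisfies $(A+1)u=f$.
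\end{proof}

\begin{cor}\label{cor:calc}
\begin{enumerate}
\item $A$ is self-adjoint. For every Borel function $h$, the operator
  $Vh(A)V^{-1}$ is multiplication by $h(\lambda)$.
\item For $j\in\N$ and $u\in H$ we have $u\in D(A^j)$ if and only if
  $\lambda^jVu\in L^2_q$.
\item The spectral representation is ordered. The spectrum of $A$ is
  $[a_1,\infty)$, it is purely absolutely continuous, and its multiplicity
  on $(a_p,a_{p+1})$ is $p$, where $a_{n+1}=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
It is enough to check the corresponding statements for $M$, for which i) and
ii) are standard. For iii), the map $G\mapsto(\sqrt{q_k}\,G_k)_k$ carries
$M$ to multiplication by $\lambda$ in $\prod_kL^2(a_k,\infty)$, and the
intervals $(a_k,\infty)$ decrease with $k$.
\end{proof}

\section{Inversion formula and resolution of the identity}\label{sec:inv}

\noindent
It remains to write $V^{-1}$ as an integral. The hypothesis of the next
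theorem holds for all rapidly decreasing $G\in L^2_q$ and for all
$G\in L^2_q$ with bounded support, the two cases considered in \cite{AHR}.

\begin{theo}\label{thm:inv}
If $\sqrt{1+\lambda}\,G\in L^2_q$, then
\[
  (ZG)(x)=\sum_{k=1}^n\int_{a_k}^\infty
     q_k(\lambda)G_k(\lambda)F^k_\lambda(x)\,d\lambda
\]
converges absolutely, is continuous on $N$, and represents $V^{-1}G$. Thus
$V^{-1}$ is the continuous extension of $Z$ to $L^2_q$.
\end{theo}

\begin{proof}
By \eqref{eq:F} we have $q_k\sup_N|F^k_\lambda|^2\le4/(\pi\rho_k)$, and
$1/((1+\lambda)\rho_k)$ is integrable on $(a_k,\infty)$. By the
Cauchy-Schwarz inequality, $q_k|G_k|\sup_N|F^k_\lambda|$ is integrable too.
Dominated convergence gives the continuity. For $f\in\D$, Fubini's theorem
gives
\[
  \int_N(ZG)\bar f=(G,Vf)_q=(V^{-1}G,f)_H.\qedhere
\]
\end{proof}

\begin{theo}\label{thm:E}
Let $E(a,b)=\mathbf 1_{(a,b)}(A)$, where $-\infty<a<b<\infty$. For $f\in H$
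the function $E(a,b)f$ is continuous. If $f$ has compact support, then for
all $x\in N$
\begin{equation}\label{eq:E}
  (E(a,b)f)(x)=\int_a^b\sum_{l,m=1}^nq_{lm}(\lambda)F^l_\lambda(x)
     \int_Nf(y)\overline{F^m_\lambda(y)}\,dy\,d\lambda
\end{equation}
with $q_{lm}=\delta_{lm}q_l$. Up to a null set, this is the only matrix
function for which \eqref{eq:E} holds for all such $a$, $b$, $f$ and $x$.
\end{theo}

\begin{proof}
Corollary~\ref{cor:calc} and Theorem~\ref{thm:inv} give
$E(a,b)f=Z(\mathbf 1_{(a,b)}Vf)$. This function is continuous, and by
\eqref{eq:V} we obtain \eqref{eq:E}.

Let $(d_{lm})$ be the difference of two matrix functions satisfying
\eqref{eq:E}. For fixed $x$ and $f$, the function
$\sum_{l,m}d_{lm}F^l_\lambda(x)\int_Nf\overline{F^m_\lambda}$ of $\lambda$
has integral $0$ over every bounded interval, so it vanishes almost
everywhere. Let $x$ run through the rational points of the branches, and $f$
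through the indicator functions of intervals with rational endpoints. By
continuity in $x$ and $y$ we obtain, for $\lambda$ outside a single null set,
\[
  \sum_{l,m}d_{lm}(\lambda)F^l_\lambda(x)\overline{F^m_\lambda(y)}=0
  \qquad\text{for all }x,y\in N.
\]
This forces $d_{lm}(\lambda)=0$, because the $F^k_\lambda$ are linearly
independent. Indeed, if $\sum_k\gamma_kF^k_\lambda=0$, then
$\sum_k\gamma_k=0$ by evaluation at the node. Hence
$w\sum_k\gamma_k\varphi^k_\lambda=0$, and restriction to $N_k$ gives
$\gamma_k=0$.
\end{proof}

\end{document}
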